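\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vt}{\vartheta}

\begin{document}
\title{Classification of the rational solutions of Garnier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rational solutions of the Garnier system in any number of variables and for all values of the parameters. They form four families, each given by an explicit Pad\'e approximant. The linear equation attached to a rational solution always has a deformation point with scalar monodromy. This case is excluded from the known correspondence between algebraic solutions and finite braid group orbits, and we also determine which solutions with such a point are algebraic. For Painlev\'e VI we recover Mazzocco's criterion, and we show that its direct analogue fails in two or more variables.
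\end{abstract}

\maketitle

\section{Introduction}

We determine all rational solutions of the Garnier system $\cG_n(\theta)$, the extension of the sixth Painlev\'e equation to $n$ independent variables. Here is an example with $n=2$. Fix five points $v_1,\dots,v_5\in\PP^1$, no three of them equal, and let $f$ be the rational function of degree two such that
\begin{equation}\label{eq:example}
f(t_1)=v_1,\quad f(t_2)=v_2,\quad f(0)=v_3,\quad f(1)=v_4,\quad f(\infty)=v_5 .
\end{equation}
The critical points $\lambda_1,\lambda_2$ of $f$, as functions of $(t_1,t_2)$, solve $\cG_2(1,1,1,1,1)$, and their symmetric functions are rational. We show that every rational solution of every Garnier system comes from one of four interpolation problems of this kind. Theorem~\ref{thm:main} gives the list, without repetitions, for each $\theta$.

The Garnier system \cite{Garnier,IKSY} governs the isomonodromic deformations of a second order Fuchsian equation with $n+3$ singular points $t_i$, of exponent differences $\theta_i$, and $n$ apparent singularities $\lambda_j$. For $n=1$ the rational solutions were classified by Mazzocco \cite{Maz01}; see also Yuan and Li \cite{YL}. For $n\geq2$, particular families were found by Tsuda \cite{Tsuda}, in terms of Schur polynomials, and by Dragovi\'c, Gontsov and Shramchenko \cite{DGS}, from triangular Schlesinger systems. Yamada \cite{Yamada} and Mano \cite{Mano} constructed special solutions by Pad\'e approximation, and our formulas follow their method. To our knowledge, no classification was available for any $n\geq 2$.

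Algebraic solutions have been studied through the action of the mapping class group on monodromy representations. The finite orbits of this action are described in the work of Lisovyy and Tykhyy \cite{LT}, Cousin and Moussard \cite{CM}, Tykhyy \cite{Tykhyy}, Lam, Landesman and Litt \cite{LLL}, and Bronstein and Maret \cite{BM}. Cousin \cite[Theorem C]{Cousin} proved that a solution is algebraic exactly when its monodromy has a finite orbit, provided that the monodromy around each $t_i$ is non-scalar. We shall see that this hypothesis excludes every rational solution. Theorem~\ref{thm:alg} gives the criterion without it.

If the monodromy around $t_i$ is scalar, the representation no longer determines the solution, and one must also record a line at $t_i$. In \eqref{eq:example} the representation is trivial and the lines are the $v_i$. Solutions with scalar monodromy matrices were studied by Mazzocco \cite{Maz02}, and the role of the lines is explained by Diarra and Loray \cite{DL} in their work on irregular Garnier systems. Riemann--Hilbert correspondences involving such parabolic data are developed in \cite{IIS,Boalch}. We prove the version that we need, since we must know exactly when the $\lambda_j$ are distinct from one another and from the $t_i$.

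Section~\ref{sec:def} introduces the Garnier system and its marked monodromy data. In Section~\ref{sec:stable} we identify the data that come from solutions. Section~\ref{sec:rat} contains the classification and the explicit formulas. The last two sections treat algebraic solutions and the sixth Painlev\'e equation.

\section{Definitions and preliminaries}\label{sec:def}

Let $n\geq1$ and $N=n+3$. Put $t_{n+1}=0$, $t_{n+2}=1$, $t_N=\infty$, and let $\cT$ be the set of $t=(t_1,\dots,t_n)$ for which $t_1,\dots,t_N$ are distinct. Its fundamental group $\Gamma$ is the pure mapping class group of the $N$-punctured sphere. We write $\widetilde\cT$ for the universal cover, $\partial_i$ for $\partial/\partial t_i$, and a prime for $\partial/\partial x$. Given $\theta\in\C^N$, set
\[
\alpha=\tfrac12\Big(1-\sum_{i=1}^N\theta_i\Big),\qquad T(x)=\prod_{i<N}(x-t_i).
\]

\begin{definition}
A \emph{Garnier equation} is an equation $y''+py'+qy=0$ with
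\begin{equation}\label{eq:ode}
\begin{aligned}
p&=\sum_{i<N}\frac{1-\theta_i}{x-t_i}-\sum_{j=1}^n\frac1{x-\lambda_j},\\
q&=\frac1{x(x-1)}\Big(\alpha(\alpha+\theta_N)-\sum_{i=1}^n\frac{t_i(t_i-1)K_i}{x-t_i}+\sum_{j=1}^n\frac{\lambda_j(\lambda_j-1)\mu_j}{x-\lambda_j}\Big),
\end{aligned}
\end{equation}
where the points $t_i,\lambda_j$ are all distinct and the solutions have no logarithms at the $\lambda_j$. The last condition determines the $K_i$ as rational functions of $(t,\lambda,\mu)$. The \emph{Garnier system} $\cG_n(\theta)$ is
\[
\partial_i\lambda_j=\frac{\partial K_i}{\partial\mu_j},\qquad \partial_i\mu_j=-\frac{\partial K_i}{\partial\lambda_j},\qquad 1\leq i,j\leq n .
\]
\end{definition}

Formula \eqref{eq:ode} describes the general Fuchsian equation with exponents $(0,\theta_i)$ at the finite $t_i$, $(\alpha,\alpha+\theta_N)$ at infinity, and $(0,2)$ at the $\lambda_j$. We identify a solution of $\cG_n(\theta)$ with its family of Garnier equations, so the pairs $(\lambda_j,\mu_j)$ are unordered. Degenerate solutions, such as $\lambda_j\equiv t_i$, are not counted. A solution is \emph{rational} if $p,q\in\C(t,x)$, and \emph{algebraic} if the $\lambda_j,\mu_j$ are algebraic over $\C(t)$.

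Let $f$ be the ratio of two independent solutions of a Garnier equation. The $\lambda_j$ are the critical points of $f$ outside the $t_i$, and the Schwarzian derivative is $\{f,x\}=2q-p'-p^2/2$. Hence $f$ determines the equation, and a solution of $\cG_n(\theta)$ is rational if and only if $\{f,x\}\in\C(t,x)$. The sign of any $\theta_i$ can be changed without changing $f$. We therefore assume that \emph{every integer $\theta_i$ is non-negative}.

We use the following classical fact \cite[Chapter 3]{IKSY}.

\begin{prop}\label{prop:lax}
A holomorphic family of Garnier equations solves $\cG_n(\theta)$ if and only if, locally in $t$, the ratio $f$ can be chosen so that
\begin{equation}\label{eq:lax}
\partial_if=A_if',\qquad A_i=-\frac{\Lambda(t_i)}{T'(t_i)}\,\frac{T(x)}{(x-t_i)\Lambda(x)},\qquad 1\leq i\leq n,
\end{equation}
where $\Lambda=\prod_j(x-\lambda_j)$.
\end{prop}

This is usually stated for non-integer $\theta_i$, but it then holds for all $\theta$. Indeed, along the Hamiltonian flows the compatibility conditions of \eqref{eq:lax} are identities which are polynomial in $\theta$. Conversely, \eqref{eq:lax} prescribes $\partial_i\{f,x\}$, and hence all $\partial_i\lambda_j$ and $\partial_i\mu_j$.

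Choose disjoint paths from a base point to the $t_i$, giving standard generators $\gamma_1,\dots,\gamma_N$ of the fundamental group of the punctured sphere. We transport this choice over $\widetilde\cT$. Put $\alpha_N=\alpha$ and $\alpha_i=0$ for $i<N$.

\begin{definition}
A \emph{datum} is a tuple $\delta=(M_i,\ell_i)_{i=1}^N$ of matrices $M_i\in GL_2(\C)$ and lines $\ell_i\subset\C^2$, called \emph{marks}, such that
\[
M_i|_{\ell_i}=\mathrm{id},\qquad \det M_i=e^{2\pi\ii\theta_i},\qquad M_1\cdots M_N=e^{-2\pi\ii\alpha}I,
\]
and $M_i\neq I$ whenever $\theta_i=0$. Data are \emph{equivalent} if they are simultaneously conjugate. We write $G$ for the group generated by the $M_i$, and we call the index $i$ \emph{scalar} if $M_i=I$.
\end{definition}

The matrix $M_i$ is determined by $\ell_i$ and by its class in $PGL_2(\C)$. If $i$ is not scalar, then $M_i$ is a non-scalar matrix and $\ell_i=\ker(M_i-I)$. The group $\Gamma$ acts on equivalence classes of data by changing the paths.

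For each $i$ there are \emph{adapted} linear coordinates $(y_1,y_2)$ on $\C^2$, in which $\ell_i=\{y_1=0\}$ and
\[
M_i(y_1,y_2)=(e^{2\pi\ii\theta_i}y_1,\;y_2+2\pi\ii\,\varepsilon_iy_1).
\]
Here $\varepsilon_i=1$ if $M_i$ is unipotent and different from $I$, and $\varepsilon_i=0$ otherwise. Near $t_i$ we use the coordinate $z=x-t_i$, or $z=1/x$ if $i=N$.

\begin{definition}
A \emph{section} of $\delta$ at $t$ is a multivalued holomorphic $\C^2$-valued function $Y$ on $\PP^1\setminus\{t_1,\dots,t_N\}$, with monodromy $e^{2\pi\ii\alpha_i}M_i$ along $\gamma_i$, whose expression near $t_i$ in adapted coordinates is
\begin{equation}\label{eq:local}
Y=z^{\alpha_i}\big(z^{\theta_i}u,\;v+\varepsilon_iz^{\theta_i}u\log z\big)
\end{equation}
with $u,v$ holomorphic at $z=0$. If $Y\neq0$, we write $f$ for the induced map to $\PP^1$.
\end{definition}

These are the global sections of a rank two bundle $E_t$ on $\PP^1$, trivialized near $t_i$ by $(u,v)$. The same trivializations define a holomorphic bundle $E$ on $\PP^1\times\widetilde\cT$.

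\begin{prop}\label{prop:det}
The bundle $E_t$ has degree $-1$. Any two sections satisfy $\det(Y,\widetilde Y)=0$, and
\[
\det(Y',Y)=\Lambda_Y(x)\prod_{i<N}(x-t_i)^{\theta_i-1}
\]
for a polynomial $\Lambda_Y$ of degree at most $n$. If $\Lambda_Y$ is regarded as a binary form of degree $n$, then its order of vanishing at $t_i$, for $1\leq i\leq N$, equals the order at $z=0$ of
\begin{equation}\label{eq:b}
\theta_iuv+z(u_zv-uv_z)-\varepsilon_iz^{\theta_i}u^2 .
\end{equation}
\end{prop}

\begin{proof}
Two local sections \eqref{eq:local} have determinant $z^{2\alpha_i+\theta_i}(u\tilde v-\tilde uv)$. Since $2\alpha+\sum\theta_i=1$, division by $\prod_{i<N}(x-t_i)^{\theta_i}$ identifies $\det E_t$ with the sheaf of functions vanishing at infinity. This proves the first two claims. The Wronskian of \eqref{eq:local} with respect to $z$ is $z^{2\alpha_i+\theta_i-1}$ times \eqref{eq:b}. The other claims follow, using $\partial_x=-z^2\partial_z$ at infinity.
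\end{proof}

\begin{prop}\label{prop:datum}\leavevmode
\begin{enumerate}
\item[(a)] A fundamental system of a Garnier equation is a section of a unique datum. Two Garnier equations at the same $t$ with equivalent data are equal.
\item[(b)] If $Y$ is a section and $\Lambda_Y$ has $n$ distinct zeros, none of them among $t_1,\dots,t_N$, then $Y$ is a fundamental system of a Garnier equation.
\item[(c)] The class of the datum is constant along a solution of $\cG_n(\theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) A Frobenius basis at $t_i$ has the form \eqref{eq:local}, and $\ell_i$ is cut out by the solution with exponent $\alpha_i+\theta_i$ that is free of logarithms. Two equations with the same datum have the same $f$, by Proposition~\ref{prop:det}.

(b) By \eqref{eq:b} we have $u(0)\neq0$, and also $v(0)\neq0$ if $\theta_i\neq0$. Hence the Fuchsian equation satisfied by the components of $Y$ has the required exponents at $t_i$. Its other singularities are the simple zeros of the Wronskian. There the solutions are holomorphic and the exponents are $(0,2)$.

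(c) By \eqref{eq:lax}, $f$ is constant along the vector fields $\partial_i-A_i\partial_x$. These are holomorphic away from the $\lambda_j$ and tangent to each hypersurface $x=t_k$. So the projective monodromy of $f$ is constant, and the germ of $f$ at $t_k$ changes only by a holomorphic change of coordinate. The mark $\ell_k$ is unaffected by such a change. If $k$ is scalar it is the value $f(t_k)$, if $\varepsilon_k=1$ it is the only fixed point of $M_k$, and if $\theta_k\notin\Z$ it is characterized by $y_1/y_2$ being $z^{\theta_k}$ times a unit.
\end{proof}

\section{Stable monodromy data}\label{sec:stable}

In this section we determine which data come from solutions.

\begin{definition}
For a $G$-invariant line $L$, set
\[
\vt_i(L)=\begin{cases}-\theta_i&\text{if }\ell_i=L,\\ \phantom{-}\theta_i&\text{if }\ell_i\neq L,\end{cases}
\qquad \sigma(L)=\sum_{i=1}^N\vt_i(L).
\]
A datum is \emph{stable} if $\sigma(L)>0$ for every $G$-invariant line $L$.
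\end{definition}

The eigenvalue of $M_i$ on $L$ is $1$ if $\ell_i=L$ and $e^{2\pi\ii\theta_i}$ otherwise, so the product relation shows that $\sigma(L)$ is an odd integer. By \eqref{eq:local}, the sections with values in $L$ are given by the scalar functions
\[
h(x)\prod_{i<N,\ \ell_i\neq L}(x-t_i)^{\theta_i},\qquad h\in\C[x],\quad \deg h\leq-\alpha-\sum_{\ell_i\neq L}\theta_i=-\frac{\sigma(L)+1}2 .
\]
If $f$ is constant, its value is an invariant line. Hence \emph{a datum is stable if and only if $f$ is non-constant for every non-zero section}.

\begin{thm}\label{thm:RH}
Every local solution of $\cG_n(\theta)$ extends to $\widetilde\cT$, with $p,q$ meromorphic. Taking the datum gives a $\Gamma$-equivariant bijection from these solutions to the equivalence classes of stable data.
\end{thm}

\begin{proof}
Let $Y$ be a fundamental system of a Garnier equation. By Proposition~\ref{prop:det}, every non-zero section of its datum has the same $f$ as $Y$, so the datum is stable.

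Conversely, let $\delta$ be stable. Riemann--Roch gives $h^0(E_t)\geq1$ for all $t$. By Grauert's theorems, the direct image of $E$ on $\widetilde\cT$ is coherent of positive rank. So every point has a neighbourhood over which there is a non-zero holomorphic family of sections. Lemma~\ref{lem:key} below shows that this family defines a solution outside a proper analytic subset. Its coefficients $p,q$ are quotients of determinants in $Y,Y',Y''$, so they are meromorphic. By Proposition~\ref{prop:datum}(a),(c), these solutions agree with one another and with every local solution whose datum is $\delta$. Equivariance holds by construction.
\end{proof}

The proof of the lemma is a version of the classical argument that critical values are local coordinates on a space of branched coverings.

\begin{lem}\label{lem:key}
Let $Y(x,t)$ be a non-zero holomorphic family of sections of a stable datum over a polydisc. For generic $t$, the form $\Lambda_Y$ has $n$ distinct zeros, none of them among the $t_i$. The resulting Garnier equations solve $\cG_n(\theta)$.
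\end{lem}

\begin{proof}
By stability $\Lambda_Y\not\equiv0$. By analytic continuation it is enough to work on a small open set. We may thus assume that the zeros of $\Lambda_Y$ are holomorphic in $t$, that each is either equal to some $t_i$ or disjoint from all of them, and that all orders of vanishing below are independent of $t$.

Call a point $s=s(t)$ \emph{free} if it is a zero of $\Lambda_Y$ different from the $t_i$, or if $s=t_i$ with $i$ scalar and $f(t_i)\neq\ell_i$. In the second case both $z^{\theta_i}u$ and $v$ are divisible by $z^{\theta_i}$. Their Wronskian is then divisible by $z^{2\theta_i}$, so $\Lambda_Y$ vanishes at $t_i$ to order at least $\theta_i+1\geq2$. As $\Lambda_Y$ has degree $n$, the first claim follows once we show that there are at least $n$ free points.

For a tangent vector $\xi=\sum\xi_i\partial_i$, consider the vector field
\[
V_\xi=\frac{\xi f}{f'}\,\partial_x .
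\]
It is unchanged by constant M\"obius transformations of $f$. Hence it is single-valued, and it is holomorphic away from the $t_i$ and the zeros of $\Lambda_Y$. Let $s$ be one of these points, with local coordinate $z$ centred at $s(t)$. After a constant M\"obius transformation we have
\[
f=c(t)+z^\kappa h\qquad\text{or}\qquad f=\log z+z^{-m}h .
\]
In the first form $\kappa\neq0$, the function $h$ is a unit, and $c=0$ unless $s$ is free. The second form occurs when $\varepsilon_i=1$; there $m\geq0$, and $h$ is holomorphic and is a unit if $m>0$. Provided that $\xi c=0$, the derivative of $f$ along $\xi$ at fixed $z$, divided by $f_z$, is $O(z)$ in both cases. Then $V_\xi$ is holomorphic at $s$, with value $-\xi s$.

Suppose that there are fewer than $n$ free points. Then some $\xi\neq0$ annihilates all the corresponding functions $c$. The field $V_\xi$ is holomorphic on $\PP^1$ and vanishes at $0,1,\infty$, so it is zero. Its value at $t_i$ is $-\xi_i$ for $i\leq n$, so $\xi=0$. This contradiction proves the first claim, and Proposition~\ref{prop:datum}(b) gives a family of Garnier equations.

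The free points are now the simple critical points $\lambda_j$. The same local computation shows that $V_{\partial_i}$ has at most simple poles at the $\lambda_j$, has value $-1$ at $t_i$, and vanishes at the other $t_k$. The field $A_i\partial_x$ has the same properties. Their difference has $n+3$ zeros and at most $n$ poles, so it vanishes. Thus \eqref{eq:lax} holds.
\end{proof}

\section{The rational solutions}\label{sec:rat}

We can now state the main result. In it, each $\vt_i$ denotes one of the numbers $\pm\theta_i$.

\begin{thm}\label{thm:main}
A solution of $\cG_n(\theta)$ is rational if and only if $p$ and $q$ are single-valued on $\cT$. The rational solutions are in bijection with the disjoint union of the following four sets, each of which is empty unless $\theta$ satisfies the hypothesis stated first.
\begin{enumerate}
\item[(A)] The $\theta_i$ are non-zero and not all integers. The set consists of the pairs formed by an index $k$ with $\theta_k\in\Z$ and a vector $(\vt_i)_{i\neq k}$, up to overall sign, such that both numbers $\theta_k\pm\sum_{i\neq k}\vt_i$ are positive odd integers.
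\item[(B)] The $\theta_i$ are not all integers. The set consists of the pairs $(J,\vt)$, where $J$ is a set of three indices, $\theta_i$ is a positive integer for $i\notin J$, $\vt_i=-\theta_i$ whenever $\theta_i\in\Z$, and $\sum_i\vt_i$ is a positive odd integer.
\item[(C)] The $\theta_i$ are integers with odd sum, and $\theta_k>\sum_{i\neq k}\theta_i$ for some $k$. The set consists of the non-zero vectors $(a_i)_{i\neq k}$, up to scale, such that $\sum a_i=0$ and $a_i\neq0$ whenever $\theta_i=0$.
\item[(D)] The $\theta_i$ are positive integers with odd sum. The set consists of the tuples $(v_i)\in(\PP^1)^N$, up to M\"obius transformations, such that $\sum_{i:\,v_i=v}\theta_i<\frac12\sum_i\theta_i$ for every $v\in\PP^1$.
\end{enumerate}
\end{thm}

\begin{proof}
A rational solution is single-valued. By Theorem~\ref{thm:RH}, the single-valued solutions correspond to the stable classes fixed by $\Gamma$. Lemma~\ref{lem:list} below assigns to each such class an element of one of the four sets, which determines the class. Lemma~\ref{lem:pade} shows that every element comes from a rational solution.
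\end{proof}

We shall use repeatedly that the centralizer of a non-scalar $2\times2$ matrix $h$ is the commutative algebra $\C[h]$. In particular, commutation is an equivalence relation on non-scalar matrices.

\begin{lem}\label{lem:comm}
If the class of $\delta$ is fixed by $\Gamma$, then $G$ is abelian or there are exactly three non-scalar indices.
\end{lem}

\begin{proof}
For $a\neq b$, the paths to $t_a$ and $t_b$ form an arc. The matrices $M_a,M_b$ commute exactly when the monodromy on a neighbourhood of this arc is abelian. The group $\Gamma$ acts transitively on isotopy classes of arcs from $t_a$ to $t_b$, and it fixes the class of $\delta$. So whether $M_a$ and $M_b$ commute does not depend on the system of paths.

We claim that if $M_a,M_b$ do not commute, then the remaining $M_j$ commute pairwise. Choose paths for which $\gamma_a,\gamma_b$ are consecutive. The Dehn twist around $t_a,t_b$ conjugates $M_a,M_b$ by $M_aM_b$ and leaves the other matrices unchanged. By hypothesis, simultaneous conjugation by some $h$ has the same effect. Since $M_aM_b$ does not commute with $M_a$, the matrix $h$ is non-scalar. The remaining $M_j$ therefore lie in $\C[h]$, as claimed.

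Suppose now that there are at least four non-scalar indices and that $M_a,M_b$ do not commute. Choose two further non-scalar indices $c,d$. One of $M_a,M_b$, say $M_a$, does not commute with $M_c$. The claim, applied to $(a,b)$ and to $(a,c)$, shows that $M_j\in\C[M_d]$ for all $j\neq a$. The product relation then gives $M_a\in\C[M_d]$, a contradiction. Finally, if there are at most two non-scalar indices, the product relation shows that $G$ is abelian.
\end{proof}

Call an index $k$ \emph{loose} if it is scalar and $\ell_k$ is not $G$-invariant.

\begin{lem}\label{lem:loose}
Let $k$ be a loose index of a datum $\delta$. Then either $G$ is abelian and $k$ is the only loose index, or the orbit $G\ell_k$ injects into the $\Gamma$-orbit of the class of $\delta$.
\end{lem}

\begin{proof}
The projective local system extends over $t_k$. Moving $t_k$ around a loop, with the other points fixed, preserves $(M_i,\ell_i)_{i\neq k}$ and transports $\ell_k$ along the loop. In this way $\ell_k$ can be replaced by any line in $G\ell_k$. The resulting data are pairwise inequivalent unless some non-scalar matrix $h$ fixes $(M_i,\ell_i)_{i\neq k}$. In that case $G\subset\C[h]$, so $G$ is abelian and preserves every $\ell_i$ with $i\neq k$.
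\end{proof}

\begin{lem}\label{lem:list}
A stable datum whose class is fixed by $\Gamma$ is of one of the following types.
\begin{enumerate}
\item[(A)] $G$ is non-trivial and diagonalizable, and there is exactly one loose index.
\item[(B)] $G$ is non-abelian, there are exactly three non-scalar indices, and no index is loose.
\item[(C)] $G$ is non-trivial and unipotent, and there is exactly one loose index.
\item[(D)] $G$ is trivial.
\end{enumerate}
The stable classes of each type inject into the corresponding set of Theorem~\ref{thm:main}.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:loose} there is at most one loose index, and there is none if $G$ is non-abelian.

If $G$ is trivial, the $\theta_i$ are positive integers with odd sum. The datum consists of the points $v_i=\ell_i$, and stability is the inequality in Theorem~\ref{thm:main}(D).

If $G$ is abelian and non-trivial, it lies in $\C[M_j]$ for a non-scalar $M_j$. Suppose first that $M_j$ is diagonalizable. Then there are exactly two invariant lines $L,L'$, and the non-scalar indices are those with $\theta_i\notin\Z$. In particular no $\theta_i$ is zero. Without a loose index, every mark would be $L$ or $L'$, so $\sigma(L)=-\sigma(L')$, contrary to stability. Let $k$ be the loose index and put $\vt_i=\vt_i(L)$. Then $\sigma(L)$ and $\sigma(L')$ are the numbers $\theta_k\pm\sum_{i\neq k}\vt_i$, and exchanging $L$ with $L'$ reverses the signs of the $\vt_i$ with $i\neq k$. These signs determine $(M_i,\ell_i)_{i\neq k}$, and $\ell_k$ can be normalized by a diagonal matrix.

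Suppose next that $M_j$ is not diagonalizable. Then every $M_i$ is unipotent, the $\theta_i$ are integers, and there is exactly one invariant line $L$. Without a loose index, all marks would equal $L$ and $\sigma(L)=-\sum\theta_i\leq0$. So there is a loose index $k$, and $\sigma(L)=\theta_k-\sum_{i\neq k}\theta_i$. Take a coordinate on $\PP^1$ with $L=\infty$ and $\ell_k=0$; it is unique up to scale. Then $M_i$ is a translation by $2\pi\ii a_i$. The vector $(a_i)_{i\neq k}$ determines the datum and satisfies the conditions of Theorem~\ref{thm:main}(C).

Finally let $G$ be non-abelian. By Lemma~\ref{lem:comm}, the set $J$ of non-scalar indices has three elements. Since $N\geq4$ there is a scalar index, and its mark $L$ is invariant. As $G$ is non-abelian, $L$ is the only invariant line. Hence $\ell_i=L$ whenever $\theta_i\in\Z$. Put $\vt=\vt(L)$. In a coordinate with $L=\infty$, the matrix $M_i$ acts as an affine map with multiplier $e^{2\pi\ii\vt_i}$. These maps are not all translations, so at least two of the $\vt_i$ are non-integers. Two such maps generate the image of $G$ in $PGL_2(\C)$, so their finite fixed points are distinct and can be moved to $0$ and $1$. The product relation then determines the third map, and $\vt$ determines the marks. Thus $(J,\vt)$ determines the class.
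\end{proof}

It remains to construct the solutions. We may permute the points $t_1,\dots,t_N$ and then move the last three to $0,1,\infty$ by a M\"obius transformation of $x$. This is a rational change of $(t,x)$ which preserves the local forms and the projective monodromy of $f$, so it preserves solutions and their rationality. We may therefore assume that $k=N$ in types (A) and (C), and that $J=\{n+1,n+2,N\}$ with $\theta_N\notin\Z$ in type (B).

In type (A) put $\vt_N=\theta_N$. In type (C) put $\vt_N=\theta_N$ and $\vt_i=-\theta_i$ for $i<N$. In type (D) put $\vt=\theta$, and take all $v_i$ finite with $v_N=0$. In every type, define an integer $d\geq0$ and a function $\omega$ by
\[
\sum_{i=1}^N\vt_i=2d+1,\qquad \omega=\prod_{i<N}(x-t_i)^{\vt_i}.
\]
Define $g$ near infinity as follows, where $(\cdot)_r$ is the rising factorial:
\begin{align*}
\text{(A)}\quad &g=1;\\
\text{(B)}\quad &g=x^a(x-1)^b\sum_{r\geq0}\frac{(1-a)_r}{(2-a-b)_r}\,x^{-r-1},\qquad a=\vt_{n+1},\ b=\vt_{n+2};\\
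\text{(C)}\quad &g=\sum_{i<N}a_i\log(1-t_i/x);\\
\text{(D)}\quad &g\text{ is the polynomial of least degree with }g=v_i+O\big((x-t_i)^{\theta_i}\big)\text{ for all }i<N.
\end{align*}
In type (B) we have $a+b\notin\Z$, so the series is well defined. In each case $g/\omega$ is meromorphic at infinity, with Laurent coefficients in $\C(t)$.

\begin{lem}\label{lem:pade}
Let $P\neq0$ and $R$ be polynomials in $x$ over $\C(t)$ such that
\begin{equation}\label{eq:pade}
\deg P\leq d,\qquad P\,\frac g\omega+R=O(x^{-d-1})\quad\text{as }x\to\infty .
\end{equation}
Then $f=g+\omega R/P$ defines a rational solution of $\cG_n(\theta)$, whose datum has the prescribed type and parameters.
\end{lem}

Such polynomials exist, since \eqref{eq:pade} imposes $d$ linear conditions on the $d+1$ coefficients of $P$.

\begin{proof}
We first check that, near each finite $t_i$, the continuation of $g$ has the form
\begin{equation}\label{eq:g}
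g=c_i+z^{\vt_i}h+c_i'\log z,
\end{equation}
where $h$ is holomorphic, $c_i,c_i'$ are independent of $t$, and $c_i'=0$ unless $\vt_i$ is a non-positive integer. In type (A) take $c_i=1$, in type (C) take $c_i=0$ and $c_i'=a_i$, and in type (D) take $c_i=v_i$.

In type (B) the function $g$ is independent of $t$, and comparison of coefficients gives
\[
g'=(a+b-1)\,x^{a-1}(x-1)^{b-1}.
\]
This implies \eqref{eq:g} at $0$ and $1$. At the other finite $t_i$, the function $g$ is holomorphic and $\vt_i$ is a negative integer, so \eqref{eq:g} holds with $c_i=c_i'=0$. The monodromy of $g$ at infinity is a non-trivial homothety with centre $0$. If $a\in\Z$, then $a\leq0$ and $b\notin\Z$, so $g'$ has a non-zero residue at $0$ and the monodromy there is a non-trivial translation. The case $b\in\Z$ is symmetric. If $a,b\notin\Z$, then $c_{n+1},c_{n+2}$ are not both zero, since otherwise $x^{-a}(x-1)^{-b}g$ would be a non-zero entire function vanishing at infinity. So in type (B) the monodromy is non-abelian, and it is non-trivial exactly at $0,1,\infty$.

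Now let $L$ be the line $f=\infty$, let $\eta$ be the product of $(x-t_i)^{\theta_i}$ over the $i<N$ with $\vt_i=-\theta_i$, and put
\[
Y=(Y_1,Y_2)=\eta\,(Pg+\omega R,\;P).
\]
By \eqref{eq:g}, $Y$ has the same constant monodromy as $\eta\,(g,1)$, and it has the form \eqref{eq:local} at each finite $t_i$. Up to scaling, the adapted coordinates are $(Y_2,\,Y_1-c_iY_2)$ if $\vt_i=-\theta_i$, and $(Y_1-c_iY_2,\,Y_2)$ otherwise. Since
\[
d=-\alpha-\sum_{i\leq N,\ \vt_i=-\theta_i}\theta_i,
\]
condition \eqref{eq:pade} gives at infinity
\[
Y=z^{\alpha}(z^{\theta_N}u,\,v)\ \text{ if }\vt_N=\theta_N,\qquad
Y=z^{\alpha}(v,\,z^{\theta_N}u)\ \text{ if }\vt_N=-\theta_N,
\]
with $u,v$ holomorphic. Thus $Y$ is a non-zero family of sections of a datum with the prescribed type and parameters. This datum is stable by the inequalities in Theorem~\ref{thm:main}, so Lemma~\ref{lem:key} shows that $f$ defines a solution.

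In all four types $g'/\omega\in\C(t,x)$. Hence $f'/\omega\in\C(t,x)$, and so $\{f,x\}\in\C(t,x)$.
\end{proof}

The solutions can be written as determinants. Let $m_r$ be the coefficient of $x^{-r-1}$ in $g/\omega$. By Lemma~\ref{lem:key}, $\Lambda_Y$ does not vanish at infinity, so \eqref{eq:b} shows that every $P$ as in \eqref{eq:pade} has degree exactly $d$. Hence $\det(m_{i+j})_{0\leq i,j<d}\neq0$, and we may take
\[
P=\begin{vmatrix}
m_0&m_1&\dots&m_d\\
\vdots&\vdots&&\vdots\\
m_{d-1}&m_d&\dots&m_{2d-1}\\
1&x&\dots&x^d
\end{vmatrix}.
\]
Then $-R$ is the polynomial part of $Pg/\omega$, and the $\lambda_j$ are the zeros of the polynomial $TP^2f'/\omega$. In type (A) the Hankel determinant is, up to sign, a Schur polynomial of rectangular shape; compare \cite{Tsuda,Yamada}.

Theorem~\ref{thm:main} and Lemma~\ref{lem:list} have the following immediate consequence.

\begin{cor}\label{cor:count}
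Every rational solution has reducible monodromy and at least one scalar index. If the $\theta_i$ are not all integers, there are finitely many rational solutions. If they are all integers, rational solutions exist exactly when $\sum\theta_i$ is odd and either all $\theta_i$ are positive or one exceeds the sum of the others. In that case they depend on $n$ parameters.
\end{cor}

\begin{example}\label{ex:A}
Suppose that $\theta_N=1$ and that $\theta_1,\dots,\theta_{N-1}$ are non-integers with sum zero. The choice $\vt=\theta$ is of type (A), with $d=0$ and $f=1-\omega$. The $\lambda_j$ are the roots of
\[
\sum_{i<N}\frac{\theta_i}{x-t_i}=0 .
\]
\end{example}

\begin{example}
Let $n$ be even and let all $\theta_i=1$. Only type (D) occurs. Here $f$ is the rational function of degree $n/2+1$ with $f(t_i)=v_i$, where no value occurs more than $n/2+1$ times among the $v_i$. In particular, \eqref{eq:example} gives all rational solutions of $\cG_2(1,1,1,1,1)$.
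\end{example}

\section{Application to algebraic solutions}\label{sec:alg}

When no index is scalar, the next result is Cousin's theorem \cite[Theorem C]{Cousin}. As in his proof, we extend the monodromy to the total space of a family of punctured spheres.

\begin{thm}\label{thm:alg}
For any $\theta$, the following conditions on a solution of $\cG_n(\theta)$ are equivalent.
\begin{enumerate}
\item[(a)] It is algebraic.
\item[(b)] It has finitely many branches over $\cT$.
\item[(c)] Either it is a rational solution of type {\rm(A)} or {\rm(C)}, or the conjugacy class of $(M_1,\dots,M_N)$ has a finite $\Gamma$-orbit and $G\ell_i$ is finite for every scalar index $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b). By Theorem~\ref{thm:RH}, (b) says that the class of the datum $\delta$ has a finite $\Gamma$-orbit.

Assume (b). Then the class of $(M_i)$ has a finite orbit. If $G\ell_k$ is infinite for a scalar index $k$, Lemma~\ref{lem:loose} shows that $G$ is abelian and that $k$ is the only loose index. So $\delta$ is of type (A) or (C), and the solution is rational by Lemmas~\ref{lem:list} and~\ref{lem:pade}. This proves (c).

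Assume the second alternative in (c). An element of $\Gamma$ replaces each pair $(M_i,\ell_i)$ by a conjugate under $G$. If $G$ has finite image in $PGL_2(\C)$, there are finitely many such conjugates. Otherwise at most two lines have a finite $G$-orbit, because a matrix preserving three lines is scalar. Each tuple in the orbit of $(M_i)$ then carries at most $2^N$ markings that satisfy the condition in (c). In both cases (b) holds.

It remains to deduce (a) from (b). Let $\cT'\to\cT$ be the finite unramified covering defined by the stabilizer of the class of $\delta$. It is a smooth algebraic variety. Let $X$ be the complement in $\PP^1\times\cT'$ of the hypersurfaces $x=t_i$ with $i$ non-scalar. A matrix $h$ fixing $\delta$ sends sections to sections. Proposition~\ref{prop:det} then gives $h\circ f=f$, so $h$ is scalar. Therefore the marked projective local systems defined over small open sets of $\cT'$ are identified on overlaps by unique isomorphisms, and they glue to one on $X$.

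Apply the three-dimensional representation of $PGL_2(\C)$. It preserves the quadratic form $\langle e,e\rangle=e_1^2-e_0e_2$ and identifies $\PP^1$ with the conic of isotropic lines. We obtain a rank three local system on $X$, and the mark at a scalar index gives a rank one subsystem along $x=t_i$. By Deligne's theorem \cite{Deligne}, local systems on a smooth complex variety are equivalent to algebraic vector bundles with regular flat connection, compatibly with tensor products and pull-backs. So we have an algebraic bundle $W$ with a regular connection, for which the form and the marks are algebraic.

For generic $t$, the solution gives a meromorphic section of $W$ on the fibre over $t$, written in a flat frame as $e=(1,f,f^2)/f'$. It has moderate growth at the punctures, so it is rational. The line it spans tends to the mark at each scalar $t_i$, and a direct computation gives
\begin{equation}\label{eq:e}
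\langle e,e\rangle=0,\qquad\langle e',e'\rangle=1,\qquad\langle e'',e''\rangle=2\{f,x\}=4q-2p'-p^2 .
\end{equation}

Trivialize $W$ on a dense Zariski open set, and consider only those $t$ whose fibre meets this set. Let $\Sigma_r$ be the set of $(t,\lambda,\mu)$ that define a Garnier equation for which some vector $e$ of rational functions of $x$, of degree at most $r$, has the properties just listed. By Chevalley's theorem, $\Sigma_r$ is constructible.

The first two equations in \eqref{eq:e} force $e=\pm(1,f,f^2)/f'$ for some $f$, and the third makes $f$ a ratio of solutions of the Garnier equation. That equation thus has the given projective monodromy and the given marks at scalar indices. Each other mark has at most two possible values. By Proposition~\ref{prop:datum}(a), the fibres of $\Sigma_r\to\cT'$ are finite, so $\dim\Sigma_r\leq n$.

Over a suitable polydisc, the graph of our solution is covered by the sets $\Sigma_r$. By Baire's theorem and analyticity, it lies in the Zariski closure of one of them. Hence the $\lambda_j,\mu_j$ are algebraic over $\C(t)$.
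\end{proof}

Theorems~\ref{thm:RH} and~\ref{thm:alg} reduce the classification of algebraic solutions, for every $\theta$, to that of finite orbits of unmarked representations, treated in \cite{LT,CM,Tykhyy,LLL,BM}. An algebraic solution with a scalar index has a projective monodromy group which is finite or preserves a set of at most two points. In particular, a solution with a scalar index and Zariski dense projective monodromy is never algebraic, even when its representation has a finite orbit.

\section{Application to Painlev\'e VI}\label{sec:pvi}

For $n=1$, the function $\lambda_1(t)$ satisfies the sixth Painlev\'e equation, and Theorem~\ref{thm:main} gives back the criterion of \cite{Maz01}.

\begin{cor}\label{cor:pvi}
Suppose that no $\theta_i$ is zero. Then $\cG_1(\theta)$ has a rational solution if and only if some $\theta_i$ is an integer and some sum $\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4$ is an odd integer.
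\end{cor}

\begin{proof}
The conditions hold in all four types. Conversely, assume them. If all $\theta_i$ are integers, apply Corollary~\ref{cor:count}. Otherwise one or two of them are integers. Call these $m\geq m'$, with $m'=0$ if there is only one. The others have a signed sum $s\in\Z$ with $s\geq0$ and $s+m+m'$ odd. If $s>m+m'$, there is a solution of type (B). If $s<m+m'$, then parity gives $|s-m'|<m$, and there is a solution of type (A).
\end{proof}

When some $\theta_i$ is zero, the inequalities in Theorem~\ref{thm:main} are needed to exclude degenerate solutions. For instance, $\cG_1(1,1,1,0)$ has no rational solution. For $n\geq2$ they are needed even when no exponent is zero.

\begin{example}
Let $n\geq2$ and $\theta_N=1$. Let $\theta_1,\dots,\theta_{N-1}$ be generic subject to having a given even sum $s$. At least four exponents are non-integers, so only type (A) can occur, and it requires $|s|<1$. For $s=0$ there is exactly one rational solution, the one in Example~\ref{ex:A}. For $s\neq0$ there is none, although $\theta_N$ is an integer and $\sum\theta_i$ is odd. Thus Corollary~\ref{cor:pvi} does not extend to $n\geq2$, and the existence of rational solutions is not invariant under the shift $\theta_1\mapsto\theta_1+2$.
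\end{example}

\end{document}
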